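# The largest eigenvalue of the parallel update zero range process across its jamming transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the generating function of the current cumulants in the integrable zero range process with fully parallel update on a ring. We first obtain it for any lattice size and any deformation parameter $|q|<1$. We then take $q<0$ and let the hopping probability $p$ tend to one as the lattice grows, at or above the jamming density. Provided the mean number of jams does not tend to zero, we prove a necessary and sufficient condition for the Derrida–Lebowitz scaling form. In the critical window $1-p\sim N^{-3/2}$, $\rho-\rho_c\sim N^{-1/2}$, that form is replaced by a new two-parameter function, which we find for all real values of its argument. Its rate function has a Gaussian lower tail and an inverse square root singularity at the free flow current.

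## I. Introduction.

The large deviations of the current on a ring provide a sensitive test of Kardar–Parisi–Zhang (KPZ) universality. Derrida and Lebowitz computed them for the totally asymmetric exclusion process [1]. Their scaling function, studied further in [2], later appeared in the partially asymmetric process [3] and in the asymmetric avalanche process [4].

Povolotsky and Mendes [5] solved by Bethe ansatz a zero range process with parallel update, which is now known to belong to the $q$-Hahn family [6]. They obtained the largest eigenvalue of the tilted evolution operator exactly for $q=0$. For other $q$ they derived the Derrida–Lebowitz form from an assumed distribution of Bethe roots. They also found a jamming transition at $q<0$, $p\to1$. Their analysis of it takes $N\to\infty$ first. They estimated that their saddle point approximation needs $(1-p)^{2/3}N\gg1$ at the critical density and $(1-p)^{1/2}N\gg1$ above it, and left the remaining region open.

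Several later works approach this region. The functional Bethe ansatz gave all current cumulants of the exclusion process [7,8] and the first two of the continuous time $q$-boson process [9]. Trofimova and Povolotsky [10] found the critical crossover of the first two cumulants of the avalanche process, where $p\to1$ is taken before $N\to\infty$. Derbyshev, Povolotsky and Priezzhev [11] found a one-parameter crossover, with finitely many macroscopic jams, in a $q=0$ model with attraction. Recent work on the periodic KPZ fixed point [12] concerns the KPZ regime itself.

Here we take the two limits together. We show that the estimates of [5] mark the true boundary of the KPZ regime, and we determine the scaling function on that boundary. The family of functions we find has the Bessel-type crossover of [11] on one edge. The rest of the family is, to our knowledge, new. Our finite size equation adapts Prolhac's equation for the exclusion process [8], and the use of a second branch for negative arguments comes from [1,2]. No assumption on the Bethe roots is made.

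Section II states the results. Section III gives the finite size solution, Section IV constructs the scaling functions, and Section V proves convergence to them. Section VI is a summary.

## II. Model definition and main results.

### A. Zero range process.

A ring of $N\ge2$ sites carries $M\ge1$ particles, and $\rho=M/N$. At each time step, independently, every site with $n$ particles passes one of them forward with probability

$$p(n)=p\,[n]_q,\qquad [n]_q=\frac{1-q^n}{1-q},\qquad 0<|q|<1,\quad 0<p<\min(1,1-q).$$

Let $Y_t$ be the total number of jumps up to time $t$, and let

$$\ln\Lambda_0(\gamma)=\lim_{t\to\infty}t^{-1}\ln\langle e^{\gamma Y_t}\rangle .$$

Since $\Lambda_0(\gamma)$ is the Perron eigenvalue of a primitive matrix, it is real analytic on $\mathbb R$. The associated exclusion process has the same $\Lambda_0$ [5].

With $(a;q)_\infty=\prod_{k\ge0}(1-aq^k)$, put

$$\lambda=\frac p{1-p-q},\quad F(y)=\frac{(-\lambda y;q)_\infty}{(y;q)_\infty},\quad f=\frac{F^N}{y^M},\quad g=\frac{yF'}F,\quad m=\frac{\lambda y}{1+\lambda y}.$$

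The Taylor coefficients of $F$ are positive, being the stationary one-site weights. Hence $g$ increases from $0$ to $\infty$ on $(0,1)$. Define $y_c$ by $g(y_c)=\rho$. The scaling form of [5] is

$$\ln\Lambda_0\simeq N\phi\gamma+k_1N^{-3/2}G(k_2N^{3/2}\gamma), \tag{1}$$

where $G$ is the Derrida–Lebowitz function and, at $y=y_c$,

$$\phi=m,\qquad k_1=\sqrt{\frac y{8\pi}}\;\frac{2\lambda^2g'+\lambda(1+\lambda y)g''}{(1+\lambda y)^3(g')^{5/2}},\qquad k_2=\sqrt{2\pi yg'} .$$

### B. Scaling functions.

For $\alpha,\beta\ge0$, not both zero, let

$$h(w)=\frac{\alpha w^2}2+\frac{\beta w^2}{1+w}. \tag{2}$$

Put $z_0=-1$ if $\beta>0$, and $z_0=-\infty$ if $\beta=0$. On $(z_0,\infty)$ the function $h$ is convex, has minimum $h(0)=0$, and diverges at both ends.

For $\tau<0$ let $\omega(\tau)$ be the root of $h(\omega)=\tau$ in the upper half-plane. For a real polynomial $\chi$ with real primitive $\hat\chi$, define

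$$L_b[\chi]=\frac1\pi\int_{-\infty}^0\operatorname{Im}\hat\chi(\omega(\tau))\,\frac{be^\tau}{1-be^\tau}\,d\tau,\qquad b\le1. \tag{3}$$

Values of $\tau$ for which all roots are real contribute zero. For $0<b\le1$ there is a second branch,

$$L^*_b[\chi]=L_b[\chi]+\hat\chi(z_+)-\hat\chi(z_-), \tag{4}$$

where $z_0<z_-\le0\le z_+$ solve $h(z_\pm)=-\ln b$.

Let $L$ run over both branches. For $\beta>0$ we define $\mathcal G_{\alpha,\beta}$ parametrically by

$$x=-L[1],\qquad \mathcal G_{\alpha,\beta}(x)=L[w]. \tag{5}$$

Section IV shows that this is a real analytic function on $\mathbb R$ if $\alpha>0$, and on $(-\infty,\beta)$ if $\alpha=0$.

The Derrida–Lebowitz function corresponds to $(\alpha,\beta)=(1,0)$ and is given by

$$x=-\sqrt{2\pi}\,L[1],\qquad G(x)=\sqrt{2\pi}\,L[w^2].$$

On the first branch this reads $x=-\mathrm{Li}_{3/2}(b)$, $G=-\mathrm{Li}_{5/2}(b)$.

### C. The results.

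**Theorem 1.** *Fix $r\in(0,1)$ such that $F\neq0$ on the circle $|y|=r$. For $W=\sum_k W_ky^k$ on this circle, put*

$$XW=\sum_{k\ne0}\frac{q^{|k|}}{1-q^{|k|}}\,W_ky^k .$$

*For small $|B|$ the equation*

$$W=-\ln\left(1-Bfe^{XW}\right) \tag{6}$$

*has a unique small solution, which is analytic in $B$. With $\mathcal J[\psi]=\oint\psi W\frac{dy}{2\pi iy}$,*

$$N\gamma=-\mathcal J[1],\qquad \ln\Lambda_0(\gamma)=-\mathcal J[m],\qquad \mathcal J[g-\rho]=0. \tag{7}$$

Since $d\gamma/dB\ne0$ at $B=0$, iterating (6) gives every cumulant for all $N$ and $M$.

For the transition, fix $-1<q<0$ and set

$$\rho_c=\frac1{1-q},\qquad \sigma^2=\rho_c(1-\rho_c),\qquad \eta=-\ln(|q|\lambda),\qquad \Delta=-\ln y_c,$$

$$\alpha_N=N\sigma^2\Delta^2,\qquad \beta_N=N\eta/\Delta .$$

As $p\to1$ we have $\eta\simeq(1-p)/(1-\rho_c)$. In the grand canonical stationary state, $1/\Delta$ is the typical size of a jam and $\beta_N$ is the mean number of jams ([5], Sec. VI).

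**Theorem 2.** *Let $N\to\infty$ and $p\to1$, with $\rho$ bounded and $\liminf\rho\ge\rho_c$.*

*(i) Suppose $\alpha_N+\beta_N\to\infty$. Then for every real $x$, at $\gamma=x/(k_2N^{3/2})$,*

$$\frac{\ln\Lambda_0(\gamma)-N\phi\gamma}{k_1N^{-3/2}}\to G(x).$$

*(ii) Suppose $\alpha_N\to\alpha\in[0,\infty)$ and $\beta_N\to\beta\in(0,\infty)$. Then at $\gamma=x\Delta/N$,*

$$\frac{\ln\Lambda_0(\gamma)-N\phi\gamma}{\sigma^2\Delta^2}\to\mathcal G_{\alpha,\beta}(x).$$

*This holds for every real $x$ if $\alpha>0$, and for $x<\beta$ if $\alpha=0$.*

*In both cases the convergence is locally uniform, and all derivatives at $x=0$ converge.*

In terms of $p$ and $\rho$, case (ii) contains two regimes.

- *The critical window.* Let $\sqrt N(\rho-\rho_c)/\sigma\to a$ and $N^{3/2}(1-p)/\sqrt{|q|}\to\theta>0$. Then $\alpha=s^2$ and $\beta=\theta/s$, where $s$ is the positive root of $s^3+as^2=\theta$.
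- *Macroscopic jams.* Let $\rho$ tend to a limit above $\rho_c$, and let $N^2(1-p)$ tend to a positive limit. Then $\alpha=0$ and $\beta^2=\lim N^2(1-p)(\rho-\rho_c)/(1-\rho_c)$.

**Theorem 3.** *For $\beta>0$,*

$$\mathcal G_{\alpha,\beta}(x)=\tfrac12x^2+x+O(1),\qquad x\to-\infty. \tag{8}$$

*If also $\alpha>0$, then*

$$\mathcal G_{\alpha,\beta}(x)=\frac\beta\alpha\,x-\beta\Big(\frac{3x}{\pi^2\alpha}\Big)^{1/3}(1+o(1)),\qquad x\to+\infty. \tag{9}$$

*Among the sequences of Theorem 2 with $\liminf\beta_N>0$, the conclusion of (i) holds if and only if $\alpha_N+\beta_N\to\infty$.*

## III. Bethe ansatz solution.

### A. Eigenfunctions.

We use the solution of [5] in the following form. Let $y_1,\dots,y_M$ be distinct, with $y_j\neq qy_k$ and $y_j\ne1,-1/\lambda$. Put $\xi_j=e^{-\gamma}(1-y_j)/(1+\lambda y_j)$, and suppose that

$$\xi_j^{-N}=(-1)^{M-1}\prod_{k=1}^M\frac{y_j-qy_k}{y_k-qy_j}. \tag{10}$$

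For particle positions $\ell_1\le\dots\le\ell_M$ define

$$\Psi(\ell)=\sum_{s\in S_M}\ \prod_{i<j}\frac{y_{s(j)}-qy_{s(i)}}{y_{s(j)}-y_{s(i)}}\ \prod_i\xi_{s(i)}^{\ell_i}.$$

Then $\Psi$ is an eigenfunction of the tilted backward operator, with eigenvalue

$$\Lambda=\prod_j\frac{1+q\lambda y_j}{1+\lambda y_j}. \tag{11}$$

To check this, let $t_i=e^\gamma T_i-1$, where $T_i$ increases $\ell_i$ by one. The operator $\prod_i(1+pt_i)$ multiplies $\Psi$ by (11). The amplitudes give $t_i(1+pt_{i+1})\Psi=qt_{i+1}\Psi$ whenever $\ell_i=\ell_{i+1}$. By induction, $\prod_{i=1}^n(1+pt_i)$ acts on a stack of $n$ particles as $1+p[n]_qt_n$, which is the hopping rule. Equation (10) expresses periodicity.

The eigenfunction is nonzero, because $\Psi(0,\dots,0)=\prod_{k=1}^M[k]_q$ by [13, III (1.4)].

### B. Proof of Theorem 1.

The operator $X$ is bounded on the Banach algebra of absolutely convergent Laurent series on $|y|=r$. The implicit function theorem gives the unique small solution $W=Bf+O(B^2)$.

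Define $\gamma$ by $N\gamma=-W_0$, and put

$$A(y)=\exp\Big(-\sum_{k<0}\frac{W_ky^k}{1-q^{|k|}}\Big),\qquad P(y)=\exp\Big(-\sum_{k>0}\frac{W_ky^k}{1-q^{k}}\Big),\qquad Q=y^MA.$$

Then $e^{-XW}=A(y/q)P(qy)$ and $e^{-W}=e^{N\gamma}A(y)P(y)e^{XW}$. Equation (6) becomes

$$q^MQ(y/q)P(qy)-e^{N\gamma}Q(y)P(y)=BF(y)^N. \tag{12}$$

*The function $Q$ is a polynomial.* It is analytic for $|y|>r$, while $P$ is analytic and nonzero for $|y|<r$. Solving (12) for $Q(y)$ continues $Q$ to $|y|>|q|r$, and repeating this continues it to all $y\neq0$.

For small $B$, the coefficient $e^{-N\gamma}q^MP(qy)/P(y)$ in this recursion has modulus at most some $c<1$ on $|y|\le r$. Hence $Q$ is bounded near $0$. It is therefore a monic polynomial of degree $M$.

*Its roots solve the Bethe equations.* The lower coefficients of $Q$ are $O(B)$, and (12) at $y=0$ gives $Q(0)=B/(q^M-e^{N\gamma})$. So for small $B\neq0$ the roots $y_j$ are asymptotic to the $M$ distinct values of $(B/(1-q^M))^{1/M}$. In particular they meet the conditions of Section III A.

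Evaluate (12) at $y_j$ and at $qy_j$, and divide. Since $F(y)/F(qy)=(1+\lambda y)/(1-y)$, the result is (10). Thus (11) is an eigenvalue, and it tends to $1$ as $B\to0$. The eigenvalue $1$ is simple at $\gamma=0$, so (11) equals $\Lambda_0(\gamma)$.

*The eigenvalue.* By (11), $\Lambda_0=A(y/q)/A(y)$ at $y=-1/\lambda$. If $r<1/\lambda$, this gives

$$\ln\Lambda_0=\sum_{k>0}W_{-k}(-\lambda)^k=-\mathcal J[m].$$

If $r>1/\lambda$, use (12) at $y=-1/\lambda$, where $F$ vanishes. It gives $\Lambda_0=e^{N\gamma}P(y)/P(qy)$, so that

$$\ln\Lambda_0=-\sum_{k\ge0}W_k(-\lambda)^{-k}=-\mathcal J[m].$$

*The last identity.* With $D=Bfe^{XW}$ we have $\oint W\,d\ln D=\oint d\,\mathrm{Li}_2(D)=0$. Also $\oint W\,d(XW)=0$, because the multiplier of $X$ is even in $k$. Hence $\oint W\,d\ln f=0$, which is $\mathcal J[g-\rho]=0$. ∎

## IV. The scaling functions.

### A. Contours.

As $\tau\to0^-$ we have $\omega\simeq i\sqrt{2|\tau|/(\alpha+2\beta)}$. If $\alpha>0$, then $\omega=i\sqrt{2|\tau|/\alpha}+O(1)$ as $\tau\to-\infty$. In between, $\omega$ and $\bar\omega$ may meet on the half-line $w\le-2$. While they are real, we continue $\omega$ as the middle one of the three real roots.

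If $\alpha=0$, then $\omega$ traces the upper half of the circle $|1+w|=1$. We continue it along $(-\infty,-2)$.

Let $\mathcal S$ be this path together with its mirror image, oriented upward through $0$. On $\mathcal S$ the function $h$ is real and nonpositive. Integration by parts gives

$$\int_{\mathcal S}\chi(w)\,\Phi(h(w))\frac{dw}{2\pi i}=\frac1\pi\int_{-\infty}^0\operatorname{Im}\hat\chi(\omega)\,\Phi'(\tau)\,d\tau \tag{13}$$

for the decaying real functions $\Phi$ used below. In particular,

$$L_b[\chi]=-\int_{\mathcal S}\chi\,\ln(1-be^h)\frac{dw}{2\pi i},\qquad b<1. \tag{14}$$

We need two modifications of $\mathcal S$. Both are symmetric under conjugation, so we describe their upper halves. Fix $\kappa\in(0,1/2)$.

*The contour $\mathcal C$.* Follow $\omega$ to a distant point, join the ray $w=v(-\kappa+i)$, $v>0$, and continue along that ray. The joining segment is horizontal if $\alpha>0$ and vertical if $\alpha=0$. By (2), $\operatorname{Re}h$ is as negative as we wish on the segment and on the rest of the ray.

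So, for $b$ in a given compact subset of $(-\infty,1)$, we can choose $\mathcal C$ such that $be^h$ stays at a positive distance from $[1,\infty)$. By Cauchy's theorem, (14) holds with $\mathcal C$ in place of $\mathcal S$.

*The contour $\mathcal C'$.* Let $J\subset(z_0,\infty)$ be a compact interval with $0$ in its interior. Choose $w_*>0$ with $h(w_*)>\max_Jh$. For small $d>0$, join by segments the points

$$w_*,\qquad w_*+id,\qquad id,\qquad \omega\big(-(\alpha+2\beta)d^2/2\big),$$

and then follow $\mathcal C$. The identity

$$\operatorname{Im}h=\operatorname{Im}w\,\Big(\alpha\operatorname{Re}w+\beta-\frac{\beta}{|1+w|^2}\Big) \tag{15}$$

shows that $0<\operatorname{Im}h<\pi$ for $0<\operatorname{Re}w\le w_*$, $0<\operatorname{Im}w\le d$, if $d$ is small. From $id$ onward, $\operatorname{Re}h<0$.

Hence, for $z\in J$, the function $1-e^{h(w)-h(z)}$ does not vanish on $\mathcal C'$. Continue its logarithm from infinity along each half. At $w_*$ the imaginary part is $-\pi$ on the upper half and $+\pi$ on the lower half. Define

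$$\tilde L_z[\chi]=-\int_{\mathcal C'}\chi\,\ln\big(1-e^{h(w)-h(z)}\big)\frac{dw}{2\pi i}+\int_z^{w_*}\chi\,dw. \tag{16}$$

**Lemma 1.** *$\tilde L_z$ is analytic in $z\in J$. With $b=e^{-h(z)}$, it equals $L_b$ for $z\ge0$ and $L_b^*$ for $z\le0$.*

*Proof.* Analyticity is clear from (16).

Let $z>0$. The region between $\mathcal C$ and $\mathcal C'$ consists of the rectangle $[0,w_*]\times[-d,d]$ and two thin pieces on which $\operatorname{Re}h\le0$. By (15), the only zero of $1-be^h$ in this region is the simple zero $w=z$. Cut the region along $[z,w_*]$. The upper and lower values of $-\ln(1-be^h)$ on the cut differ by $2\pi i$, so Cauchy's theorem gives $\tilde L_z=L_b$.

The contour integral in (16) depends on $z$ only through $h(z)$. Therefore $\tilde L_{z_-}[\chi]=\tilde L_{z_+}[\chi]+\int_{z_-}^{z_+}\chi\,dw$, which is (4). The case $z=0$ follows by continuity. ∎

### B. The parametrization is regular.

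Let $x=-L[1]$. By (3), $dx/db<0$ for $b<1$. As $b\to-\infty$,

$$x\to\frac1\pi\int_{-\infty}^0\operatorname{Im}\omega\,d\tau .$$

This limit is $+\infty$ if $\alpha>0$, and it is $\beta$ if $\alpha=0$.

Now use the parameter $z$. For $z>0$, equations (3) and (13) give

$$0<x'(z)=\frac{h'(z)}\pi\int_{-\infty}^0\frac{\operatorname{Im}\omega\;d\tau}{4\sinh^2\frac{h(z)-\tau}2}\ \le\ h'(z)\int_{\mathcal S}\frac1{h(z)-h(w)}\,\frac{dw}{2\pi i}\ \le\ 1 .$$

The first upper bound uses $2\sinh(u/2)\ge u$. The second is a residue calculation.

- If $\alpha>0$, move $\mathcal S$ to the imaginary axis and close it to the right. The only pole enclosed is $w=z$, and the integral equals $1/h'(z)$.
- If $\alpha=0$, the two half-lines cancel and the circle encloses only $z_-$. The integral equals $1/|h'(z_-)|=(1+z)^{-2}/h'(z)$.

At $z=0$, equation (16) and $h'(0)=0$ give $x'(0)=1$. For $z<0$, equation (4) gives $x(z)=x(z_+)-z_++z$, where $dz_+/dz<0$. Hence

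$$x'(z)=1+\big(x'(z_+)-1\big)\frac{dz_+}{dz}\ge1 .$$

Finally, $x\to-\infty$ as $z\to z_0$.

The two parameters therefore cover the stated range of $x$ with nonvanishing derivative. So $G$ and $\mathcal G_{\alpha,\beta}$ are well defined and real analytic.

### C. Tails.

Let $\beta>0$. On the second branch, as $b\to0$, we have

$$L_b=O(b),\qquad z_+=O(|\ln b|),\qquad 1+z_-=O(1/|\ln b|).$$

With $u=z_+-z_-$ this gives $x=-u+O(b)$ and $\mathcal G=u^2/2-u+u(1+z_-)+O(b)$. This proves (8). The same calculation for $(\alpha,\beta)=(1,0)$ gives the known tail $G(x)\simeq|x|^3/(24\pi)$ [2].

Now let also $\alpha>0$, and put $b=-e^u$ with $u\to\infty$. By (15), a nonreal root satisfies $\alpha\operatorname{Re}\omega+\beta=\beta/|1+\omega|^2$. Using $\operatorname{Im}\omega\simeq|\omega|\simeq\sqrt{2|\tau|/\alpha}$ in (3), we find

$$x=\frac1\pi\int_{-\infty}^0\frac{\operatorname{Im}\omega\;d\tau}{1+e^{-\tau-u}}\simeq\frac{(2u)^{3/2}}{3\pi\sqrt\alpha},$$

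$$\mathcal G-\frac\beta\alpha x=-\frac\beta{\pi\alpha}\int_{-\infty}^0\frac{\operatorname{Im}\omega}{|1+\omega|^2}\,\frac{d\tau}{1+e^{-\tau-u}}\simeq-\frac\beta\pi\sqrt{\frac{2u}\alpha}.$$

Eliminating $u$ proves (9).

## V. The largest eigenvalue in the deterministic limit.

Throughout this section the hypotheses of Theorem 2 hold and $N$ is large. Positive constants $c$ and $C$ do not depend on $N$.

### A. The saddle point.

Write $y=e^{-\zeta}$, and let $\mathcal A$ be the annulus $|\operatorname{Re}\zeta|<\frac14\big|\ln|q|\big|$. Since $\lambda\to1/|q|$, the point $y=-1/\lambda$ stays away from $\mathcal A$.

The definition of $\eta$ gives

$$F(y)=(1+\lambda y)\,\frac{(e^{-\eta}y;q)_\infty}{(y;q)_\infty},\qquad \ln\frac{1-e^{-\eta}y}{1-y}=\int_0^\eta\frac{dt}{e^{\zeta+t}-1}.$$

So, on $\mathcal A$ with $|\operatorname{Im}\zeta|\le\pi$, the function $S=\ln f$ has the form

$$S(\zeta)=N\ln(1+\lambda e^{-\zeta})+M\zeta+N\int_0^\eta\frac{dt}{\zeta+t}+N\eta R(\zeta). \tag{17}$$

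Here $R$ is analytic, and $R$ and each of its derivatives are bounded uniformly in $N$.

From now on primes denote $d/d\zeta$. We have $S'=N(\rho-m-\nu)$, where

$$\nu=g-m=\int_0^\eta\frac{dt}{(\zeta+t)^2}-\eta R'. \tag{18}$$

For fixed $y\in(0,1)$, the limit of $g(y)$ is $y/(y-q)<\rho_c$. Hence $\Delta\to0$.

The saddle point equation $S'(\Delta)=0$ and the boundedness of $\rho$ show that $\eta/(\Delta(\Delta+\eta))$ is bounded. Hence $\eta/\Delta\to0$. Consequently,

$$m'(\Delta)\to-\sigma^2,\qquad \nu'(\Delta)\simeq-\frac{2\eta}{\Delta^3},\qquad \nu''(\Delta)\simeq\frac{6\eta}{\Delta^4},\qquad \Delta^2S''(\Delta)\simeq\alpha_N+2\beta_N . \tag{19}$$

Since $m=p\rho_c$ at $\zeta=0$, we also obtain

$$N\Delta(\rho-\rho_c)=\beta_N(1+o(1))-\alpha_N(1+o(1)),\qquad \alpha_N^{1/2}\beta_N\simeq\frac{N^{3/2}(1-p)}{\sqrt{|q|}}. \tag{20}$$

The descriptions of the two regimes after Theorem 2 follow from (20).

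We now choose a scale $\epsilon$ and a function $h$.

- In case (i), take $\epsilon=S''(\Delta)^{-1/2}$ and $h=w^2/2$. Then $\epsilon/\Delta\to0$.
- In case (ii), take $\epsilon=\Delta$ and $h$ as in (2).

Put $\zeta=\Delta+\epsilon w$ and $E_N(w)=e^{S(\zeta)-S(\Delta)}$.

**Lemma 2.** *$E_N\to e^h$ uniformly on compact sets, with the point $w=-1$ excluded in case (ii). For sufficiently small $\kappa>0$,*

$$|E_N(w)|\le e^{-cv^2/(1+v)},\qquad w=v(-\kappa\pm i),\quad 0\le v\le\pi/\epsilon. \tag{21}$$

*Proof.* Since $S'(\Delta)=0$, we may subtract from each term of (17) its linear Taylor polynomial at $\Delta$. With $\delta=\zeta-\Delta$,

$$\ln E_N=N\ln\big[(1-\phi)e^{\phi\delta}+\phi e^{-(1-\phi)\delta}\big]+N\int_0^\eta\frac{\delta^2\,dt}{(\Delta+t)^2(\zeta+t)}+O(N\eta|\delta|^2).$$

For bounded $w$, the first two terms are

$$\frac{\alpha_N\epsilon^2}{\Delta^2}\,\frac{w^2}2\,(1+o(1))\qquad\text{and}\qquad \frac{\beta_N\epsilon^2}{\Delta^2}\,\frac{w^2}{1+\epsilon w/\Delta}\,(1+o(1)).$$

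The third term is negligible compared with the first. Together with (19), this proves the convergence.

Now let $\delta=s(-\kappa\pm i)$ with $0\le s\le\pi$. Take $\kappa$ small enough that these segments lie well inside $\mathcal A$.

The bracket in the first term is a centred Bernoulli generating function. We bound its value at $\operatorname{Re}\delta$ by Hoeffding's lemma, and we use

$$|1-\mu+\mu e^{is}|\le e^{-2\mu(1-\mu)s^2/\pi^2},\qquad \mu=m(|y|).$$

The real part of the first term is then at most $Ns^2\big(\kappa^2/8-2\mu(1-\mu)/\pi^2\big)$. For small $\kappa$ this is at most $-cNs^2$, because $\mu$ stays away from $0$ and $1$. This bound absorbs the third term.

In the second term put $u=\delta/(\Delta+t)$. The integrand is $u^2/((\Delta+t)(1+u))$, and

$$\operatorname{Re}\frac{u^2}{1+u}=\frac{\operatorname{Re}u^2+|u|^2\operatorname{Re}u}{|1+u|^2}\le-\frac{c|u|^2}{1+|u|}.$$

Since $s=\epsilon v$ and $\epsilon\le\Delta$, the two bounds give

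$$\ln|E_N|\le-c\,(\alpha_N+\beta_N)\frac{\epsilon^2}{\Delta^2}\,\frac{v^2}{1+v}.$$

The factor $(\alpha_N+\beta_N)\epsilon^2/\Delta^2$ is bounded below in both cases. ∎

### B. The rescaled eigenvalue.

By (7), for any constant $k$,

$$\ln\Lambda_0-N\phi\gamma=-\mathcal J[\psi],\qquad \psi=m-\phi-k(g-\rho). \tag{22}$$

*Case (ii).* Take $k=0$ and $\chi_N=-\psi/(\sigma^2\Delta)$. Then $\chi_N\to\chi=w$ locally uniformly, and $|\chi_N|\le C|w|$ on the rays in (21).

*Case (i).* Take $k=m'(\Delta)/g'(\Delta)$, so that $\psi$ has a double zero at $\Delta$. Let $m_2$ and $\nu_2$ be the remainders of $m$ and $\nu$ after their linear Taylor polynomials at $\Delta$. Then

$$\psi=\frac{\nu'(\Delta)\,m_2-m'(\Delta)\,\nu_2}{g'(\Delta)}.$$

By (18), $\nu''(\Delta+\epsilon w)/\nu''(\Delta)\to1$ locally uniformly. On the rays we have $|\zeta+t|\ge c\Delta$, so $|\nu''|\le C\nu''(\Delta)$ there. Moreover, $m''$ is bounded and $\nu'(\Delta)/\nu''(\Delta)=O(\Delta)$. It follows that

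$$\chi_N=\frac{2\psi}{\epsilon^2\psi''(\Delta)}\to\chi=w^2$$

locally uniformly, with $|\chi_N|\le C|w|^2$ on the rays.

Converting the derivatives back to the variable $y$ gives the exact relations

$$k_2N^{1/2}=\sqrt{2\pi}\,S''(\Delta)^{1/2},\qquad k_1N^{-3/2}=-\frac{\psi''(\Delta)}{\sqrt{8\pi}\,S''(\Delta)^{3/2}}. \tag{23}$$

### C. Continuation of the solution.

Theorem 1 applies only to small $B$. We now continue its solution along both branches. Take $r=y_c$, $b=Be^{S(\Delta)}$, and $\kappa$ as in Lemma 2.

Let $\mathcal C_N$ and $\mathcal C_N'$ be the contours of Section IV A, truncated at $|\operatorname{Im}w|=\pi/\epsilon$. Their images under $y=e^{-\Delta-\epsilon w}$ are closed curves in $\mathcal A$. In $\mathcal A\setminus[1,e^\eta]$, the image of $\mathcal C_N$ is homotopic to the clockwise circle $|y|=y_c$. This orientation cancels the sign in $dy/y=-\epsilon\,dw$.

The operator $X$ has kernel $K(y/y')$, where

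$$K(t)=\sum_{k\ne0}\frac{q^{|k|}\,t^k}{1-q^{|k|}}.$$

This kernel is bounded and analytic for $y,y'\in\mathcal A$, since there $|q|^{1/2}<|y/y'|<|q|^{-1/2}$. Let $\mathcal H$ be the space of bounded analytic functions on $\mathcal A$, with the supremum norm. We also regard its elements as functions of $w$.

*First branch.* Fix a compact interval in $(-\infty,1)$ with $0$ in its interior. For $b$ near this interval and small $U\in\mathcal H$, define

$$L^N[\chi]=-\int_{\mathcal C_N}\chi\,\ln\big(1-bE_Ne^U\big)\frac{dw}{2\pi i}. \tag{24}$$

Consider the equation

$$U(y)=\epsilon\,L^N\big[K(ye^{\Delta+\epsilon w})\big]. \tag{25}$$

By Lemma 2 and the choice of $\mathcal C$, there are a complex neighbourhood of the interval and a ball $\|U\|<u_0$, both independent of $N$, on which the principal logarithm in (24) is holomorphic in $(b,U)$. It is bounded there by $Ce^{-c|w|}$.

The right side of (25) therefore has norm at most $C\epsilon$. By Cauchy's estimate, its Lipschitz constant on $\|U\|\le u_0/2$ is $O(\epsilon)$. So (25) has a unique solution in this smaller ball. The solution is holomorphic in $b$, and $\|U\|=O(\epsilon)$. For real $b$, uniqueness gives $U(\bar y)=\overline{U(y)}$.

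We claim that, with this $U$, throughout the interval,

$$\ln\Lambda_0(\gamma)-N\phi\gamma=-\epsilon L^N[\psi]\qquad\text{at}\qquad\gamma=-\frac\epsilon NL^N[1]. \tag{26}$$

Fix $N$. For sufficiently small $b$, the contour can be moved to the circle $|y|=y_c$ without meeting a singularity. Equation (25) then says that $U=XW$, where $W=O(b)$ solves (6). So (26) follows from (7) and (22) for small $b$.

The value of $\gamma$ in (26) is real for real $b$, and $\Lambda_0$ is real analytic on $\mathbb R$. Both sides of (26) are thus real analytic in $b$, and they agree on the whole interval.

*Second branch.* For $z$ near the interval $J$ of Section IV A, put $b=e^{-U(z)}/E_N(z)$, and replace (24) by

$$L^N[\chi]=-\int_{\mathcal C'_N}\chi\,\ln\big(1-bE_Ne^U\big)\frac{dw}{2\pi i}+\int_z^{w_*}\chi\,dw. \tag{27}$$

The logarithm is continued from the ends along each half of the contour. The same estimates apply. They give a unique small solution of (25), holomorphic in $z$, with $\|U\|=O(\epsilon)$ and with the same symmetry for real $z$.

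Let $z$ lie in a compact subinterval of $J\cap(0,\infty)$. Then $b$ is real and tends to $e^{-h(z)}\in(0,1)$. By Lemma 2 and Rouché's theorem, $1-bE_Ne^U$ has exactly one zero between $\mathcal C$ and $\mathcal C'$. By the definition of $b$, that zero is $z$.

The argument of Lemma 1 now shows that (27) equals (24). By uniqueness, $U$ is the solution on the first branch at this value of $b$. Hence (26) holds on the subinterval, and by analyticity in $z$ it holds on all of $J$.

### D. Proof of Theorems 2 and 3.

Since $\|U\|\to0$, Lemma 2 and dominated convergence give

$$L^N[1]\to L[1],\qquad L^N[\chi_N]\to L[\chi].$$

The convergence is uniform on compact parameter intervals of either branch, and on a complex disc around $b=0$.

In case (ii), equation (26) reads

$$\frac{N\gamma}\Delta=-L^N[1],\qquad \frac{\ln\Lambda_0-N\phi\gamma}{\sigma^2\Delta^2}=L^N[\chi_N].$$

In case (i), by (23), it reads

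$$k_2N^{3/2}\gamma=-\sqrt{2\pi}\,L^N[1],\qquad \frac{\ln\Lambda_0-N\phi\gamma}{k_1N^{-3/2}}=\sqrt{2\pi}\,L^N[\chi_N].$$

By Section IV B, the limit of the left-hand equation is strictly monotone in the parameter and covers the stated range of $x$. For $x$ in a compact part of that range, the intermediate value theorem provides finite-$N$ parameters, and these converge uniformly to the limiting ones. This proves locally uniform convergence.

Near $b=0$ the convergence is holomorphic and $dx/db\ne0$. Hence all derivatives at $x=0$ converge. This proves Theorem 2.

It remains to prove the last statement of Theorem 3. Suppose that $\liminf\beta_N>0$ and that $\alpha_N+\beta_N$ does not tend to infinity. Then some subsequence satisfies (ii). Along it, (19) and (23), with $\psi$ chosen as in case (i), give

$$k_2N^{1/2}\Delta\to\sqrt{2\pi(\alpha+2\beta)},\qquad \frac{k_1N^{-3/2}}{\sigma^2\Delta^2}\to\frac{6\beta}{\sqrt{8\pi}\,(\alpha+2\beta)^{5/2}}.$$

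If the conclusion of (i) also held, we would have $\mathcal G_{\alpha,\beta}(x)=c_1G(c_2x)$ for $x<0$, with $c_1,c_2>0$. This is impossible, because the left side grows quadratically as $x\to-\infty$ and the right side grows cubically. ∎

### E. Cumulants and rate function.

Let $Z_n$ and $V_n$ be the integrals of $e^{nh}$ and $we^{nh}$ over $\mathcal S$ with respect to $dw/2\pi i$. Near $x=0$, equation (14) gives

$$x=-\sum_{n\ge1}\frac{Z_nb^n}n,\qquad \mathcal G_{\alpha,\beta}=\sum_{n\ge1}\frac{V_nb^n}n.$$

In case (ii), the mean flow and the variance of the current are therefore

$$\lim_{t\to\infty}\frac{\langle Y_t\rangle}{Nt}=\phi-\sigma^2\Delta\Big(\frac{V_1}{Z_1}+o(1)\Big),\qquad \lim_{t\to\infty}\frac{\langle Y_t^2\rangle_c}t=\sigma^2N^2\Big(\frac{Z_1V_2-Z_2V_1}{Z_1^3}+o(1)\Big).$$

For $\alpha=0$ we have $Z_n=e^{-2n\beta}I_1(2n\beta)$ and $V_n+Z_n=e^{-2n\beta}I_2(2n\beta)$. These are Bessel series of the kind found in [11].

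Now let $\alpha>0$ and write $Y_t/(Nt)=\phi+\sigma^2\Delta\,j$. By the Gärtner–Ellis theorem, the large time rate function at fixed $N$ is the Legendre transform of $\ln\Lambda_0$. By Theorem 2 and convexity, for $j<\beta/\alpha$ this rate function divided by $\sigma^2\Delta^2$ converges to

$$I(j)=\sup_x\big(jx-\mathcal G_{\alpha,\beta}(x)\big).$$

Equations (8) and (9) give

$$I(j)\simeq\frac{j^2}2\quad(j\to-\infty),\qquad I(j)\simeq\frac{2\beta^{3/2}}{3\pi\sqrt{\beta-\alpha j}}\quad(j\uparrow\beta/\alpha).$$

By (20), the endpoint $j=\beta/\alpha$ is the free flow current, at which every particle jumps at every step.

## VI. Summary and discussion.

We have obtained all current cumulants of the parallel update zero range process at finite size, and we have followed the largest eigenvalue through the jamming transition. The scaling form (1) holds whenever $\alpha_N+\beta_N\to\infty$. By (20), this includes $N^{3/2}(1-p)\to\infty$ at the critical density and $N^2(1-p)\to\infty$ above it.

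When these combinations have finite positive limits, (1) fails and $\mathcal G_{\alpha,\beta}$ takes its place. The new function depends on $q$ only through $\alpha$ and $\beta$. In the critical window the tail exponents $3/2$ and $5/2$ of the Derrida–Lebowitz rate function are replaced by a Gaussian tail and a divergence at a finite current.

Two cases are not covered. One is $\beta_N\to0$ with $\alpha_N$ bounded, which includes the avalanche crossover of [10]. The other is $x\ge\beta$ at $\alpha=0$, where the parametrization (5) ends. Whether $\mathcal G_{\alpha,\beta}$ also describes jamming for non-integrable hopping probabilities remains open.
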